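\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\chieq}{\chi_{\rm eq}}
\newcommand{\Qeq}{Q_{\rm eq}}

\begin{document}

\title{Logarithmic bounds on domain growth and isothermal aging
in 3d Ising and vector spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Isothermal aging is analyzed for the Edwards-Anderson Ising spin glass with
Gaussian couplings and for vector spin glasses with Gaussian exchange
matrices. It is proved that in three dimensions the ac-susceptibility at age
$t$ differs from its equilibrium value by at most a constant times
$(\ln t)^{-1/4}$, and that windows of side much smaller than $(\ln t)^{1/12}$
are in equilibrium in total variation. The bounds hold at every temperature,
uniformly in the system size and the cooling history. After an average over
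ages, the frequency enters only through an equilibrium screening length. No
scaling hypothesis is used.
\end{abstract}

\maketitle

The low frequency response of a spin glass keeps drifting while the sample is
held below its transition temperature $T_g$ \cite{lund}. J\"onsson
\emph{et al.} \cite{source} found that this drift follows the logarithmic
scaling of the droplet theory \cite{FH} once critical fluctuations are included.
Their analysis postulates the growth law and treats the equilibrium
susceptibility as a fitting parameter. Much larger simulations and experiments
have since been made, but the asymptotic growth law is still unsettled
\cite{janus,zhai,review}. Rigorous arguments show that the free energy density
reaches its equilibrium value \cite{holley,FMPP} and that the
fluctuation-dissipation theorem (FDT) is restored at fixed frequency
\cite{CDK}. They do not show that the susceptibility converges, since different
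equilibrium states could respond differently. In this Letter we prove that it
converges to the equilibrium value, and that it does so at least as fast as a
power of $1/\ln t$. To our knowledge this is the first such bound that holds
throughout the glass phase of a short-range model. It is a one-sided counterpart
of the scaling law of Ref.~\cite{source} and has no fitted quantities.

The law tested in Ref.~\cite{source} reads, in $d$ dimensions,
\begin{equation}
\frac{\chi''(\omega,t)-\chieq''(\omega)}{\chi''(\omega,t)}\propto
\left[\frac{L_T(1/\omega)}{L_T(t)}\right]^{d-\theta},
\label{droplet}
\end{equation}
where $L_T(t)\propto[T\ln(t/\tau_0)]^{1/\psi}$. Here $\theta$ and $\psi$ are
the stiffness and barrier exponents, and $\tau_0$ is taken to be the critical
correlation time. Three assertions are contained in \eq{droplet}: equilibrated
regions grow, their growth controls the response, and the frequency enters
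through a length. Each is obtained below as an inequality.

We consider unit spins $S_i\in\mathbb R^n$ on a periodic cubic lattice of
$N=M^d$ sites, with $d\ge2$ and $M\ge3$, and with energy
\begin{equation}
\mathcal H=-\sum_{e=\langle ij\rangle}S_i\cdot K_eS_j .
\end{equation}
The entries of the $n\times n$ matrices $K_e$ are independent centered
Gaussians of variance $J^2$. For $n=1$ this is the Edwards-Anderson Ising model.
For $n=3$ it describes Heisenberg spins with fully random anisotropic exchange.
We write $\E$ for the disorder average, $|K_e|$ for the Frobenius norm, and $G$
for the Gibbs measure at $\beta=1/T$. The dynamics is heat-bath, with generator
$\mathcal L=\sum_i(P_i-1)$, where $P_i$ averages $S_i$ over its conditional
Gibbs law. Time is thus measured in microscopic units.

The spins start independent and uniform. They evolve for a finite time under
any prescribed schedule of temperatures not lower than $T$, and are then held at
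$T$. The age $t$ is counted from that moment, and $\mu_t$ is the law of the
spins at given couplings. Let $Q_t$ be the joint law of couplings and spins at
age $t$, and $\Qeq$ the joint law in equilibrium. With $D(\cdot\|\cdot)$ the
relative entropy,
\begin{equation}
\delta(t)=\frac1N\,\E D(\mu_t\|G)=\frac1N D(Q_t\|\Qeq)
\end{equation}
is the excess free energy per spin in units of $T$. The \emph{window} of radius
$\ell\ge1$ consists of the $V\le(2\ell+1)^d$ spins within sup-distance $\ell$
of the origin, together with the couplings between them. We denote by
$D_\ell(t)$ the relative entropy of $Q_t$ to $\Qeq$ when both are restricted to
this window.

A field proportional to $e^{-i\omega s}$ is switched on at age $t$, and the
magnetization is detected over $m\ge1$ periods, that is, during a time
$\tau=2\pi m/\omega$. This gives
\begin{equation}
\chi(\omega,t)=\int_0^\tau\frac{ds}{\tau}\int_0^s ds'\,
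e^{i\omega(s-s')}R(t+s,t+s'),
\label{chi}
\end{equation}
where $R$ is the disorder-averaged linear response of the magnetization per
spin, summed over the $n$ axes. The same measurement started in equilibrium
defines $\chieq(\omega)$ \cite{note}. Our bounds concern the complex
susceptibility, so they cover both $\chi'$ and $\chi''$.

To define a length at frequency $\omega$, let $\Gamma(K,S)$ be the expectation
of $S_0(s)\cdot S_0(s')$ for the dynamics started from $S$ with couplings $K$.
Let $\Gamma^+_\ell$ and $\Gamma^-_\ell$ be its supremum and infimum over all
spins and couplings outside the window. Then
\begin{equation}
\epsilon_\tau(\ell)=\sup_{0\le s'\le s\le\tau}
\Qeq\big[\Gamma_\ell^+-\Gamma_\ell^-\big]
\end{equation}
is an equilibrium quantity. It measures how much the exterior can affect the
center during the measurement.

We can now state the results. Put
\begin{equation}
b=\max(1,J/T),\qquad \Lambda(t)=\left(\frac{\ln t}{b}\right)^{1/(d-1)},
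\end{equation}
and let $c$ denote constants that depend only on $d$ and $n$. \emph{For every
$T>0$, $N$, cooling history, $\ell\ge1$ and $t>1$,}
\begin{equation}
D_\ell(t)\le V(1+d\beta^2J^2V)\,\delta(t)\le c\,b^3\frac{\ell^{2d}}{\Lambda(t)},
\label{window}
\end{equation}
\emph{and at every frequency}
\begin{equation}
T|\chi(\omega,t)-\chieq(\omega)|\le
c\,m\,b^{3/2}\frac{(1+\tau)^d}{\Lambda(t)^{1/2}} .
\label{main}
\end{equation}
\emph{If moreover $\tau\le\sqrt t$, then for every $\ell\ge1$}
\begin{multline}
\frac Tt\int_t^{2t}|\chi(\omega,t')-\chieq(\omega)|\,dt'\\
\le c\,m\left\{\epsilon_\tau(\ell)
+b^{3/2}\left[\frac{\ell^{2d}}{\Lambda(t)}\right]^{1/2}\right\}.
\label{ratio}
\end{multline}
For $d=3$ one has $\Lambda\propto(\ln t)^{1/2}$, which gives the exponents
$1/12$ and $1/4$ of the abstract. The derivation has three steps. We bound
$\delta(t)$, then pass from $\delta$ to the window, and finally from the window
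to the response. We repeatedly use Pinsker's inequality,
$\|\mu-\nu\|_1\le\sqrt{2D(\mu\|\nu)}$.

The first step is the estimate
\begin{equation}
\delta(t)\le c\,b/\Lambda(t),
\label{free}
\end{equation}
a quantitative form of the nucleation argument of Refs.~\cite{FH,FMPP}. To bound
$\delta(0)$, condition on the update times during cooling and reveal the final
spins in the order of their last updates. Each has a conditional density of at
most $\exp(2\beta\sum_{e\ni i}|K_e|)$ relative to the uniform law. Hence
$d\mu_0/dG\le\exp(6\beta\sum_e|K_e|)$. Since $\E|K_e|\le nJ$, we get
$\delta(0)\le6dn\beta J$. The density $f=d\mu_t/dG$ is also bounded below,
because with positive probability no update has occurred. Differentiation gives
\begin{align}
-\frac{d}{dt}D(\mu_t\|G)&=\sum_iG\Big[(f-P_if)\ln\frac f{P_if}\Big]\nonumber\\
&\ge\sum_i\sigma_i(\mu_t),
\label{production}
\end{align}
with $\sigma_i(\mu)=D(\mu\|\mu P_i)$. In particular $\delta(t)$ does not
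increase.

For a spin distribution $\nu$, let $\kappa(\nu)$ be the least constant such that
$D(\mu\|\nu)\le\kappa\sum_iD(\mu\|\mu P_i^\nu)$ for all $\mu$, where $P_i^\nu$
resamples spin $i$ according to $\nu$. We use three standard facts
\cite{HS,BLM}. For a single spin, $\kappa=1$. For a product of measures,
$\kappa$ is at most the largest $\kappa$ of the factors. Reweighting $\nu$ by
$e^\phi$ multiplies $\kappa$ by at most $e^{\sup\phi-\inf\phi}$. The last fact
holds because each entropy is the minimum over $g$ of the integral of
$f\ln(f/g)-f+g\ge0$, where $g$ is constant on the left side of the inequality
and independent of $S_i$ on the right.

Let $a$ be a power of two. If $M>a$, cut each axis into $\lceil M/a\rceil$
intervals of length at most $a$. This divides the lattice into boxes joined by
at most $2dN/a$ bonds. If $M\le a$, keep the whole lattice as one box. Take each
box apart by removing its periodic bonds, if any, and then repeatedly halving
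all its sides \cite{martinelli}. Let $E_i$ be the set of bonds removed from the
nested boxes that contain site $i$. It has at most
\begin{equation*}
da^{d-1}\Big(1+\sum_{k\ge0}2^{-k(d-1)}\Big)\le A:=3da^{d-1}
\end{equation*}
elements. Call a box good if $\sum_{e\in E_i}|K_e|\le(n+2)JA$ for all its sites.
Spins outside a box act on it only as single-site fields. By induction over the
halvings, the three facts show that the conditional Gibbs measure of a good box
has
\begin{equation}
\kappa\le\kappa_a:=\exp[2(n+2)\beta JA],
\end{equation}
whatever the outside spins are.

The sum over $E_i$ has mean at most $nJA$ and is $\sqrt A$-Lipschitz in $K$.
By Gaussian concentration \cite{BLM}, a box is therefore bad with probability at
most $a^de^{-2A}\le a^{-2}$. Break every bad box into single sites. Let $W$ be
the sum of $|K_e|$ over the bonds that join different blocks of the resulting
partition. The Cauchy-Schwarz inequality gives
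$\E[|K_e|1_{\rm bad}]\le nJ/a$, and so $\E W\le3dnJN/a$.

Let $\nu$ be the product measure obtained from $G$ by deleting these bonds, and
let $P_X$ resample a block $X$ according to $G$. Then
\begin{align}
D(\mu\|G)&\le2\beta W+D(\mu\|\nu)\nonumber\\
&\le2\beta W+\sum_XD(\mu\|\mu P^\nu_X)\nonumber\\
&\le6\beta W+\sum_XD(\mu\|\mu P_X)\nonumber\\
&\le6\beta W+\kappa_a\sum_i\sigma_i(\mu).
\end{align}
The first line uses $|\ln(dG/d\nu)|\le2\beta W$, and the second is tensorization
of entropy. The third uses the same density bound for each block, every deleted
bond being counted twice. Combining this with \eq{production} and averaging over
the couplings,
\begin{equation}
\delta(t)\le18dn\beta J/a+\delta(0)\,e^{-t/\kappa_a}.
\end{equation}
Take the largest $a$ with $12d(n+2)b\,a^{d-1}\le\ln t$. Then
$\kappa_a\le\sqrt t$ and $a\ge\Lambda(t)/c$, which proves \eq{free}. If there is
no such $a$, then $\Lambda(t)\le c$, and $\delta(t)\le\delta(0)$ suffices.

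The second step is the central one. A small excess free energy does not in
general make a window look equilibrated: a ferromagnet can have a small excess
while it sits in the wrong phase. What excludes this here is convexity in the
couplings, which we use through the following inequality. \emph{Let
$p\propto e^{-\Phi}$ be a probability density on a Euclidean space, where
$\Phi=|x|^2/2+U(x)$ and $U$ is smooth and convex with bounded gradient. Consider
a family of sets $B$ of coordinates, such that each coordinate lies in at most
$r$ of them and the Hessian of $U$ restricted to each $B$ is everywhere at most
$\eta$. Then for every probability law $q$ the marginals satisfy}
\begin{equation}
\sum_BD(q_B\|p_B)\le r(1+\eta)\,D(q\|p).
\label{subadd}
\end{equation}

To prove it, we may assume that $q/p$ is smooth, positive, and constant outside
a compact set. Indeed, any $q$ of finite relative entropy is an $L^1$ limit of
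such densities with converging entropies, and the left side is lower
semicontinuous. Let $x\mapsto x+u(x)$ be the Knothe-Rosenblatt map that carries
$p$ to $q$ \cite{BKM}. Its $k$th component depends only on $x_1,\dots,x_k$ and
is an increasing bijection in $x_k$. Let $v$ equal $u$ on a set $B$ of
coordinates and vanish on the others. The map $x\mapsto x+v(x)$ has the same
triangular form, with Jacobian $\prod_k(1+\partial_kv_k)$. Call $q^v$ the image
of $p$ under it. A change of variables and the integration by parts
$p[v_k\partial_k\Phi]=p[\partial_kv_k]$ give
\begin{multline}
D(q^v\|p)=p\big[\Phi(x+v)-\Phi(x)-v\cdot\nabla\Phi(x)\big]\\
+\sum_kp\big[\varphi(\partial_kv_k)\big],
\label{bregman}
\end{multline}
where $\varphi(y)=y-\ln(1+y)\ge0$. The integration by parts is legitimate because
$v$ is square integrable and $1+\partial_kv_k>0$.

Put $h_k=p[u_k^2/2+\varphi(\partial_ku_k)]\ge0$. For $v=u$, convexity of $U$ in
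\eq{bregman} gives $D(q\|p)\ge\sum_kh_k$. For $v$ supported on a set $B$ of the
family, the first bracket is at most $(1+\eta)|v|^2/2$. The $B$-marginal of $q^v$
is exactly $q_B$, since the two maps have the same $B$-components. Therefore
\begin{equation*}
D(q_B\|p_B)\le D(q^v\|p)\le(1+\eta)\sum_{k\in B}h_k .
\end{equation*}
Summing over $B$ proves \eq{subadd}.

The gauge transformations $S_i\to O_iS_i$, $K_{ij}\to O_iK_{ij}O_j^{\sf T}$, with
$O_i$ orthogonal, preserve the law of the couplings, the initial state and the
dynamics. They map any spin configuration to any other. The spins alone are
therefore uniformly distributed under both $Q_t$ and $\Qeq$. By the chain rule,
$N\delta(t)$ is the average over $S$ of
$D\big(Q_t(\cdot|S)\,\|\,\Qeq(\cdot|S)\big)$.

Given $S$, the equilibrium density of $x=K/J$ is proportional to
$e^{-|x|^2/2-U}$ with $U=\beta\mathcal H+\ln Z$, where $Z$ is the partition
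function. The energy is linear in $x$ and $\ln Z$ is convex, and both have
bounded gradients. Along a direction $v$ supported on the at most $dV$ bonds of
a window, the second derivative of $U$ is
\begin{equation}
\beta^2J^2\,{\rm Var}_G\Big(\sum_eS_i\cdot v_eS_j\Big)\le d\beta^2J^2V|v|^2 .
\end{equation}
Apply \eq{subadd} to the couplings in the $N$ translates of the window, with
$r=V$ and $\eta=d\beta^2J^2V$, and average over $S$. Each term on the left
becomes the relative entropy for the couplings of one window together with all
the spins. Discarding the spins outside the window can only lower it, so by
translation invariance each term is at least $D_\ell(t)$. This is the first
inequality in \eq{window}. The second follows from \eq{free}.

The third step concerns the response. Under a gauge transformation that reverses
spin $j$ alone, the response of spin $i\ne j$ to a field on $j$ changes sign.
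Its disorder average vanishes, so $R$ equals the averaged response of $S_0$ to a
field on site $0$. At fixed couplings and for ages $t_1>t_2$, put
$g=e^{(t_1-t_2)\mathcal L}S_0$. The local response and the autocorrelation
$C_0(t_1,t_2)=\mu_{t_2}[S_0\cdot g]$ satisfy
\begin{align*}
TR_0(t_1,t_2)&=\mu_{t_2}\big[P_0(S_0\cdot g)-P_0S_0\cdot P_0g\big],\\
\partial_{t_2}C_0(t_1,t_2)&=\mu_{t_2}\big[P_0(S_0\cdot g)-S_0\cdot P_0g\big].
\end{align*}
The first line is the derivative of $P_0$ with respect to the field. The second
holds because $P_j$ commutes with multiplication by $S_0$ for $j\ne0$.
Subtracting, and using $|g|\le1$,
\begin{align}
|TR_0-\partial_{t_2}C_0|&=\big|(\mu_{t_2}-\mu_{t_2}P_0)[S_0\cdot P_0g]\big|
\nonumber\\
&\le\sqrt{2\sigma_0(\mu_{t_2})}.
\label{fdt}
\end{align}
This is the heat-bath form of the bound of Ref.~\cite{CDK}. Its right side
vanishes in equilibrium.

By \eq{production} and translation invariance, the integral of $\E\sigma_0$ over
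$[t,t+\tau]$ is at most $\delta(t)-\delta(t+\tau)$. We replace $TR$ in \eq{chi}
by the derivative of $C=\E C_0$, and bound the error by \eq{fdt} and the
Cauchy-Schwarz inequality. An integration by parts turns the inner integral into
\begin{equation*}
1-e^{i\omega s}C(t+s,t)+i\omega\!\int_0^s\!e^{i\omega(s-s')}C(t+s,t+s')\,ds'.
\end{equation*}
The values of $C$ enter with total weight $1+\omega s$, whose average over $s$
is $1+\pi m$. By the Markov property $C(t+s,t+s')=Q_t[\Gamma]$. Hence
\begin{multline}
T|\chi(\omega,t)-\chieq(\omega)|\le(1+\pi m)\,\Delta(t)\\
+\sqrt{2\tau[\delta(t)-\delta(t+\tau)]},
\label{master}
\end{multline}
where $\Delta(t)$ is the supremum of $|Q_t[\Gamma]-\Qeq[\Gamma]|$ over
$0\le s'\le s\le\tau$.

The functions $\Gamma^\pm_\ell$ depend only on the window, take values in
$[-1,1]$, and enclose $\Gamma$. Thus
\begin{equation*}
Q_t[\Gamma]-\Qeq[\Gamma]\le(Q_t-\Qeq)[\Gamma_\ell^+]
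+\Qeq[\Gamma_\ell^+-\Gamma_\ell^-],
\end{equation*}
and the opposite difference is bounded in the same way using $\Gamma^-_\ell$. It
follows that
\begin{equation}
\Delta(t)\le\epsilon_\tau(\ell)+\sqrt{2D_\ell(t)}.
\end{equation}
The average of $\delta(t')-\delta(t'+\tau)$ over $t\le t'\le2t$ telescopes and
is at most $\tau\delta(t)/t$. For $\tau\le\sqrt t$, the last term of \eq{master}
therefore averages to at most $\sqrt{2\delta(t)}$. Together with
Eqs.~(\ref{window}) and (\ref{free}), this proves \eq{ratio}.

To obtain \eq{main}, run two systems that agree in the window, using the same
update times and random numbers. A spin at distance less than $\ell$ from the
origin can first disagree only at one of its own updates, and only if a neighbor
already disagrees. A disagreement at the origin before time $\tau$ thus requires
a path of $\ell$ distinct sites that are updated in order. This has probability
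at most $(2d\tau)^\ell/\ell!$, whatever the couplings. Consequently
$\Gamma^+_\ell-\Gamma^-_\ell\le2e^{-\ell}$ everywhere, as soon as
$\ell\ge\ell_0=\lceil2de^2\tau\rceil$. Now write
\begin{equation*}
\Gamma=\Gamma^+_{\ell_0}-\sum_{\ell\ge\ell_0}
(\Gamma^+_\ell-\Gamma^+_{\ell+1}).
\end{equation*}
Each summand lies in $[0,2e^{-\ell}]$ and depends on the window of radius
$\ell+1$. By \eq{window},
\begin{align}
\Delta(t)&\le\sqrt{2D_{\ell_0}}+\sum_{\ell\ge\ell_0}2e^{-\ell}\sqrt{2D_{\ell+1}}
\nonumber\\
&\le c\,b\,(1+\tau)^d\sqrt{\delta(t)}.
\label{cone}
\end{align}
The last term of \eq{master} is at most $\sqrt{2\tau\delta(t)}$, so \eq{free}
gives \eq{main}. This completes the proofs.

The results justify two assumptions made in Ref.~\cite{source}, for the present
models. First, the long-time limit that was fitted there exists and does not
depend on the cooling rate. Second, it is the true equilibrium value. This
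remains so for an infinite sample: at fixed $t$ the path argument shows that
$\chi(\omega,t)$ has a limit as $N\to\infty$, and \eq{main} is uniform in $N$,
so the limits $t\to\infty$ and $N\to\infty$ commute. If \eq{droplet} holds with a
nonzero amplitude, then necessarily
\begin{equation}
\frac{d-\theta}{\psi}\ge\frac1{2(d-1)} .
\end{equation}
The value $1.5$ reported for the Ising sample \cite{source} satisfies this. The
heuristic limits $\theta\le(d-1)/2$ and $\psi\le d-1$ \cite{FH} give a stronger
inequality, but they presuppose the droplet picture.

The closest analog of \eq{droplet} is \eq{ratio}. Suppose that
$\epsilon_\tau(\ell)$ is at most a constant times $e^{-\ell/L_\omega}$ for some
$L_\omega\ge1$. The choice $\ell\simeq L_\omega\ln\Lambda$ then bounds the aging
part by $[L_\omega^{2d}/\Lambda(t)]^{1/2}$, up to a factor $(\ln\Lambda)^d$. We
have shown that $L_\omega$ need not exceed $c(1+\tau)$. If it is in fact the
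activated length $L_T(1/\omega)$, which we do not prove, the bound is a ratio of
powers of $\ln(1/\omega\tau_0)$ and $\ln t$. Critical fluctuations enter only
through $\epsilon_\tau$, and none of our constants diverges at $T_g$.

The argument also applies if the growth is algebraic, as suggested by
simulations over accessible times \cite{janus}. If $\delta(t)$ decays as
$t^{-\alpha}$, then by Eqs.~(\ref{window}), (\ref{master}) and (\ref{cone})
windows of side much less than $t^{\alpha/2d}$ are equilibrated, and the aging
part of $\chi$ is $O(t^{-\alpha/2})$. Our bounds therefore exclude relaxation
slower than a power of $1/\ln t$, but they do not decide between the two growth
laws. We do not claim that the exponents are optimal, and the bounds are too weak
to be numerically useful at laboratory ages. They concern a probe that is
switched on for the measurement, as in \eq{chi}. The second step does not cover
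$\pm J$ couplings, for which the convexity argument is unavailable. Nor does it
cover isotropic Heisenberg exchange, for which the gauge group is too small.

Among earlier results, the closest is that of Franz, M\'ezard, Parisi and Peliti
\cite{FMPP}. They argued by nucleation that one-time quantities equilibrate,
without a rate and provided that the free energy is differentiable in the
conjugate field. Equation~(\ref{window}) removes that proviso for every bounded
local observable at once and supplies a rate, and this is what gives access to
the response. Much faster rigorous rates are known in the paramagnetic and
Griffiths regimes \cite{griffiths}, under mixing conditions that are not expected
to hold below $T_g$.

Several of our tools are borrowed. The log-concavity of the couplings given the
spins, combined with gauge symmetry, has been used for equilibrium problems; see
Ref.~\cite{ALMP}, the work cited there, and Ref.~\cite{BM}. The lower bound on
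$D(q\|p)$ from \eq{bregman} is the transport argument that goes back to Talagrand
\cite{talagrand}. Applying a triangular map to only some coordinates is an idea
of Ascolani, Lavenant and Zanella \cite{ALZ}, and \eq{subadd} adapts it to small
overlapping blocks; see also Ref.~\cite{AL} for a related subadditivity
inequality. The screening function $\epsilon_\tau$ is a dynamical version of the
point-to-set construction \cite{MS}. The new results are
Eqs.~(\ref{window})--(\ref{ratio}).

The first inequality in \eq{window} uses only the gauge and translation
invariance of the state, and not the dynamics that produced it. It therefore
applies equally after temperature shifts and cycles, where it limits the
rejuvenation of any window in terms of the free energy stored by the cycle.

\begin{thebibliography}{99}
\bibitem{note} By reversibility and \eq{fdt}, the equilibrium response at lag $s$
is $\beta\int\lambda e^{-\lambda s}\rho(d\lambda)$ for a probability measure
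$\rho$. Inserting this in \eq{chi} shows that $\chieq$ differs from the
stationary value $\beta\int\lambda(\lambda-i\omega)^{-1}\rho(d\lambda)$ by at
most $\beta/2\pi m$.
\end{thebibliography}

\end{document}
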